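\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\,\mathrm d}

\title{Sharp entropic Ricci curvature bounds for random transpositions and mean-field particle systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the entropic Ricci curvature of the random transposition model on $n$ letters is of order $1/(n\log n)$. This answers a question of Erbar, Maas and Tetali: neither of the known bounds, of orders $1/n^2$ and $1/n$, is sharp. We also consider zero-range processes whose rate increments lie in $[c,c+\delta]$, and Bernoulli--Laplace models whose rates lie in this interval. For $\delta\le 2c$, Fathi and Maas obtained the lower bounds $c/2-5\delta/4$ and $c/2-7\delta/8$. We replace both by the optimal constant $c/2$, on the same range of $\delta$. The proofs combine the discrete Bochner method with two new inequalities, one on complete graphs and one on $K_{3,3}$.
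\end{abstract}

\section{Introduction}

A positive lower bound on Ricci curvature gives functional inequalities and rates of convergence to equilibrium for a diffusion. Lott and Villani \cite{LV} and Sturm \cite{St} characterized such bounds by convexity of the entropy along optimal transport geodesics. This paper is concerned with the size of the corresponding convexity constant for three classical Markov chains.

\subsection{Discrete entropic Ricci curvature}

For a finite reversible chain, Maas \cite{Ma} and Mielke \cite{Mi} constructed a transport metric in which the chain is the gradient flow of the entropy. The \emph{entropic Ricci curvature} $\Ric$, studied by Erbar and Maas \cite{EM}, is the best convexity constant of the entropy in this metric. If $\Ric\ge\kappa>0$, then the semigroup contracts the metric at rate $\kappa$, and the modified logarithmic Sobolev inequality (MLSI) holds with constant $2\kappa$.

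Erbar, Maas and Tetali \cite{EMT} proved that the random transposition model satisfies
\[
\frac4{n(n-1)}\le\Ric\le\frac2{n-1},
\]
and asked for the correct order. The upper bound is the spectral gap, and the MLSI constant is also of order $1/n$ \cite{BT,GQ,Go}. Fathi and Maas \cite{FM} developed a general Bochner method, building on work of Caputo, Dai Pra and Posta \cite{CDP}, and recovered the same lower bound. They asked whether the curvature matches the MLSI constant. We show in Theorem \ref{thm:rt} that it does not:
\begin{equation}\label{eq:intro}
\frac{2\log2-o(1)}{n\log n}\le\Ric\le\frac{4+o(1)}{n\log n}.
\end{equation}

The main new application in \cite{FM} concerns zero-range processes on the complete graph with rate increments in $[c,c+\delta]$. For $\delta\le2c$ the bound obtained there is $c/2-5\delta/4$, which is positive only for $\delta<2c/5$, and the optimality of this condition was left open. For Bernoulli--Laplace models the corresponding bound is $c/2-7\delta/8$. In Theorems \ref{thm:zrp} and \ref{thm:bl} we prove, for both models, that
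\[
\Ric\ge c/2\qquad\text{whenever }\delta\le2c.
\]
The constant $c/2$ is optimal. For zero-range processes we also show that, for every $\delta$, the best uniform bound is that of a single particle, and that it is negative for $\delta\ge11c$.

Later work has produced curvature bounds for spin systems, hard-core models and other walks on groups \cite{EHMT,KLMP,Pe}, and a coupling approach to convex entropy decay \cite{Co}. Caputo, M\"unch and Salez \cite{CMS} removed the dependence on $\delta$ from the MLSI for the two particle systems, by a method that does not bound the entropic curvature. To our knowledge, the three curvature bounds quoted above have not been improved before.

Our results leave some numerical constants undetermined. The two constants in \eqref{eq:intro} differ, and we do not know whether $n\log n\cdot\Ric$ converges. For zero-range processes, we locate the value of $\delta$ at which the bound $c/2$ ceases to hold only between $2c$ and $6c$.

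\subsection{The Bochner approach}

The Hessian of the entropy is a sum over pairs of moves from a common state. The methods of \cite{EMT,FM} group these pairs into squares, whose contribution is nonnegative, and then estimate what is left. We use the same decomposition, and improve its two ingredients.

For the particle systems, what is left is essentially a sum of Hessians of one-particle chains. We bound the contribution of each site to such a Hessian by subtracting a positive semidefinite kernel, which reduces the problem to a $2\times2$ matrix.

For random transpositions, the gain comes from the squares themselves. Overlapping transpositions generate copies of $K_{3,3}$, and the squares in one copy cannot all contribute zero. An edge across which the logarithm of the density changes by $\ell$ gains at least order $1/(1+\ell)$ from each of the $n-2$ copies containing it. It also gains $\sinh\ell/\ell$ from the diagonal term. The two gains balance at $\ell\approx\log n$, and an Ewens measure shows that this balance gives the true order.

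\subsection{Organization and notation}

Section \ref{sec:pre} recalls the definitions. Section \ref{sec:method} contains the Bochner identity and the two new inequalities, and Section \ref{sec:ex} applies them. Scalar estimates are proved in the Appendix.

We write $\theta(s,t)=\int_0^1s^{1-p}t^p\dd p$ for the logarithmic mean and $\theta_1,\theta_2$ for its partial derivatives. We set $\omega=\theta_1+\theta_2$ and $\gamma=\log2$.

\section{Transport metrics and discrete Ricci curvature}\label{sec:pre}

Let $\cL\psi(x)=\sum_yQ(x,y)(\psi(y)-\psi(x))$ generate an irreducible chain on a finite set $\cX$, reversible with respect to $\pi$. Given $\rho:\cX\to(0,\infty)$, $\psi:\cX\to\R$ and an ordered pair $e=(x,y)$, put
\[
\theta_e=\theta(\rho(x),\rho(y)),\qquad \omega_e=\omega(\rho(x),\rho(y)),\qquad g_e=\psi(y)-\psi(x),\qquad \ell_e=\Bigl|\log\frac{\rho(y)}{\rho(x)}\Bigr|.
\]
Define
\[
b(x;y,z)=\tfrac12\theta_1(\rho(x),\rho(y))\,\bigl(\rho(z)-\rho(x)\bigr)\,g_{(x,y)}^2+\theta_{(x,y)}\,g_{(x,y)}\,g_{(x,z)},
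\]
which vanishes if $y=x$ or $z=x$, and
\[
\cA(\rho,\psi)=\frac12\sum_{x,y}\pi(x)Q(x,y)\,\theta_{(x,y)}g_{(x,y)}^2,\qquad
\cB(\rho,\psi)=\sum_{x,y,z}\pi(x)Q(x,y)Q(x,z)\,b(x;y,z).
\]

The squared distance $\cW(\rho_0,\rho_1)^2$ between probability densities is the infimum of $\int_0^1\cA(\rho_t,\psi_t)\dd t$ over curves joining them and satisfying $\partial_t\rho_t(x)+\sum_yQ(x,y)\theta_{(x,y)}g_{(x,y)}=0$. The curvature $\Ric$ is the largest $\kappa$ for which $\cH(\rho)=\sum_x\pi(x)\rho(x)\log\rho(x)$ is $\kappa$-convex along $\cW$-geodesics. We use it only through the following result \cite[Theorem 4.5]{EM}; the expression for $\cB$ is the one in \cite[Lemma 3.1]{EMT}.

\begin{proposition}
$\Ric\ge\kappa$ if and only if $\cB(\rho,\psi)\ge\kappa\cA(\rho,\psi)$ for all $\rho>0$ and all $\psi$.
\end{proposition}

Both $\cA$ and $\cB$ are $1$-homogeneous in $\rho$ and in $\pi$, so neither needs to be normalized. Multiplying $Q$ by a constant multiplies $\Ric$ by that constant.

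For $\psi=\log\rho$ one has (see \cite[Section 2.3]{FM})
\begin{equation}\label{eq:log}
\cA=-\sum_x\pi\,\rho\,\cL\log\rho,\qquad
\cB=\frac12\sum_x\pi\Bigl(\cL\rho\,\cL\log\rho+\frac{(\cL\rho)^2}{\rho}\Bigr).
\end{equation}
These are $-\cH'$ and $\frac12\cH''$ along the semigroup. The inequality $2\cB(\rho,\log\rho)\ge\alpha\cA(\rho,\log\rho)$ is called \emph{convex entropy decay} with constant $\alpha$. It holds with $\alpha=2\Ric$.

\section{The Bochner method}\label{sec:method}

\subsection{Squares, triangles and edges}

For $e=(x,y)$ and $f=(x',y')$ let
\[
D(e,f)=\rho(x')\,\theta_1(\rho(x),\rho(y))+\rho(y')\,\theta_2(\rho(x),\rho(y))-\theta_f.
\]
Lemma \ref{lem:theta}(i) gives $D\ge0$, and also the identity
\begin{equation}\label{eq:pair}
b(x;y,x')+b(y;x,y')=\tfrac12\bigl(D(e,f)+\theta_f-\theta_e\bigr)g_e^2+\theta_eg_e(g_e-g_f).
\end{equation}
Call $R:\cX^4\to\R_+$ \emph{admissible} if $R(x,y,x',y')=R(y,x,y',x')=R(x',y',x,y)$.

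\begin{lemma}\label{lem:bochner}
If $R$ is admissible, then, with $e=(x,y)$ and $f=(x',y')$,
\[
\sum_{x,y,x',y'}R\;b(x;y,x')=\frac14\sum_{x,y,x',y'}R\,\bigl[\theta_e(g_e-g_f)^2+D(e,f)g_e^2\bigr]\ge0.
\]
\end{lemma}

\begin{proof}
By the first symmetry of $R$, we may replace $b(x;y,x')$ by half of \eqref{eq:pair}. By the second, we may then replace $\theta_fg_e^2$ by $\theta_eg_f^2$. This completes the square.
\end{proof}

This is a weighted form of \cite[Lemma 3.4]{EMT}. Omitting $D$ gives the inequality behind the criterion of \cite[Theorem 3.5]{FM}. The term $D$ was used in \cite{KLMP} to obtain positive curvature for abelian Cayley graphs, and it will be essential in Theorem \ref{thm:k33}.

Taking $f=(z,z)$ and $f=(y,x)$ in \eqref{eq:pair} and using Lemma \ref{lem:theta}(i) and (ii), we obtain, for $e=(x,y)$,
\begin{align}
b(x;y,z)+b(y;x,z)&=\tfrac12\bigl(\theta_e+\rho(z)\omega_e\bigr)g_e^2,\label{eq:tri}\\
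b(x;y,y)+b(y;x,x)&=\Bigl(1+\frac{\sinh\ell_e}{\ell_e}\Bigr)\theta_eg_e^2.\label{eq:diag}
\end{align}

\subsection{An inequality on the complete graph}

\begin{theorem}\label{thm:one}
Let $\mu$ be a probability vector on a finite set, and let $\lambda_x\in[c,3c]$ for all $x$, where $c>0$. Then, for all $\rho>0$ and all $\psi$,
\[
\sum_{x,y,z}\lambda_x\mu_x\mu_y\mu_z\,b(x;y,z)\ge\frac c2\,\cA_\mu,\qquad\text{where }\ \cA_\mu=\frac12\sum_{x,y}\mu_x\mu_y\,\theta_{(x,y)}g_{(x,y)}^2.
\]
\end{theorem}

The two sums are $\cB$ and $\cA$ for the \emph{one-particle chain} $Q(x,y)=\lambda_x\mu_y$, with $\pi(x)=\mu_x/\lambda_x$.

\begin{proof}
Set
\[
F(x)=\sum_{y,z}\mu_y\mu_z\,b(x;y,z),\qquad E=\frac12\sum_{y,z}\mu_y\mu_z\,\omega_{(y,z)}g_{(y,z)}^2,\qquad\bar\rho=\sum_x\mu_x\rho(x).
\]
By \eqref{eq:tri}, $\sum_x\mu_xF(x)=\frac12\cA_\mu+\frac12\bar\rho E$. We claim that
\begin{equation}\label{eq:claim}
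4F(x)+\rho(x)E\ge0\qquad\text{for every }x.
\end{equation}
Since $0\le\lambda_x-c\le2c$, this implies the theorem:
\[
\sum_x\lambda_x\mu_xF(x)\ge c\bigl(\tfrac12\cA_\mu+\tfrac12\bar\rho E\bigr)-2c\cdot\tfrac14\bar\rho E=\tfrac c2\cA_\mu.
\]

To prove \eqref{eq:claim}, fix $x$ and assume by homogeneity that $\rho(x)=1$. For a pair $y,z$ write $t=\rho(y)$, $t'=\rho(z)$, $u=g_{(x,y)}$, $v=g_{(x,z)}$, and
\[
h=\theta(1,t),\qquad h'=\theta(1,t'),\qquad a=\theta_1(1,t)/h,\qquad a'=\theta_1(1,t')/h'.
\]
Lemma \ref{lem:theta}(ii) gives $h-1=(t-1)a$ and $h'-1=(t'-1)a'$. Put
\[
P=(t'-1)ha,\qquad P'=(t-1)h'a',\qquad\tau=\tfrac12\omega(t,t').
\]
Symmetrizing in $y$ and $z$ yields
\[
4F(x)+E=\sum_{y,z}\mu_y\mu_z\bigl[Pu^2+P'v^2+2(h+h')uv+\tau(u-v)^2\bigr].
\]
The kernel $hh'+\min(h,h')$ is positive semidefinite in $(y,z)$. Subtracting it from $h+h'$ can therefore only decrease the sum. By symmetry we may consider $t\ge t'$, in which case $h+h'$ is replaced by $S=h(1-h')$. It thus suffices to show that
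\[
q(u,v)=Pu^2+P'v^2+2Suv+\tau(u-v)^2
\]
is a nonnegative quadratic form. By continuity we may assume $t>t'$. From $PP'=hh'(h-1)(h'-1)$ we get
\begin{equation}\label{eq:det}
S^2-PP'=S(h-h').
\end{equation}

If $t'\ge1$, then $P,P'\ge0$ and $S\le0$. Hence $S^2\le PP'$ and $q\ge0$.

If $t'<1$, put $m=\log(1/t')$ and $\ell=\log(t/t')$. Then $1-t'=mh'$ and $t-1=(\ell-m)h$, so $S=h(1-t')a'=mhh'a'>0$. Since $a\le a'$ by Lemma \ref{lem:theta}(iii),
\[
P+S=h(1-t')(a'-a)\ge0,\qquad P'+S=\ell hh'a'=S\ell/m.
\]
Thus $q(1,1)=P+P'+2S\ge S\ell/m>0$. By \eqref{eq:det}, the determinant of $q$ equals
\[
\tau(P+P'+2S)-S(h-h')\ge\frac Sm\bigl(\tau\ell-m(h-h')\bigr).
\]
As $\tau\ell=(\cosh\ell-1)/\ell$, the right-hand side is nonnegative by Lemma \ref{lem:scalar}. A binary form that takes a positive value and has nonnegative determinant is nonnegative.
\end{proof}

\subsection{An inequality on $K_{3,3}$}

\begin{theorem}\label{thm:k33}
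On the complete bipartite graph $K_{3,3}$, for all $\rho>0$ and all $\psi$,
\[
\cB^{\rm off}:=\sum_x\ \sum_{\substack{y,z\sim x\\y\ne z}}b(x;y,z)\ \ge\ \sum_e\frac{\gamma}{\ell_e+9}\,\theta_eg_e^2,
\]
where the last sum runs over the nine edges.
\end{theorem}

\begin{proof}
Orient all edges from the first vertex class to the second, and write $f\perp e$ if $f$ and $e$ are disjoint. Each edge is disjoint from four others.

Let $R(x,y,x',y')=\frac12$ if $x,y,y',x'$ is a $4$-cycle of distinct vertices, and $R=0$ otherwise. This function is admissible, and every triple in $\cB^{\rm off}$ extends to exactly two such cycles. If $e=(x,y)$ is one of our oriented edges, then $(x',y')$ is the reversal $\bar f$ of an edge $f\perp e$. Reversing both pairs does not change the summand in Lemma \ref{lem:bochner}. Hence
\begin{equation}\label{eq:UW}
4\cB^{\rm off}=U+\sum_eW_eg_e^2,\qquad U=\sum_e\sum_{f\perp e}\theta_f(g_e+g_f)^2,\qquad W_e=\sum_{f\perp e}D(e,\bar f).
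\end{equation}

\emph{The term $U$.} Two disjoint edges lie in a unique perfect matching. A matching whose edges have weights $\theta_e$ equal to $h_1\ge h_2\ge h_3$ and gradients $g_1,g_2,g_3$ contributes $\sum_{i<j}(h_i+h_j)(g_i+g_j)^2$ to $U$. This is at least
\begin{align*}
&2h_3\sum_{i<j}(g_i+g_j)^2+(h_2-h_3)\bigl[2(g_1+g_2)^2+(g_1+g_3)^2+(g_2+g_3)^2\bigr]\\
&\qquad\ge2h_3\sum_ig_i^2+\tfrac85(h_2-h_3)g_3^2\ \ge\ \tfrac85\bigl(h_3g_1^2+h_3g_2^2+h_2g_3^2\bigr).
\end{align*}
Here we applied the Cauchy--Schwarz inequality to $2g_3=(g_1+g_3)+(g_2+g_3)-(g_1+g_2)$. In the last bracket, the coefficient of each $g_i^2$ is the weight of an edge disjoint from edge $i$. Every edge lies in two perfect matchings, so
\begin{equation}\label{eq:U}
U\ge\frac{16}5\sum_eg_e^2\,\min_{f\perp e}\theta_f.
\end{equation}

\emph{The term $W_e$.} Let $s\ge s'$ be the values of $\rho$ at the two vertices of the first class that are not on $e$. Define $t\ge t'$ likewise for the second class. Lemma \ref{lem:theta}(i) gives
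\[
W_e\ge2\theta(s+s',t+t')-\sum_{f\perp e}\theta_f,
\]
and $\min_{f\perp e}\theta_f=\theta(s',t')$. Let $\Phi$ be the function in Lemma \ref{lem:theta}(iv), and let $\Phi_f$ be its value at the densities on the endpoints of $f$. By Lemma \ref{lem:four},
\begin{equation}\label{eq:W}
W_e+\frac{32}{15}\min_{f\perp e}\theta_f\ge\gamma\sum_{f\perp e}\Phi_f.
\end{equation}

\emph{Conclusion.} Apply \eqref{eq:U} to two thirds of $U$ in \eqref{eq:UW}, and then use \eqref{eq:W}. Minimizing each summand over $g_e$, we find
\[
4\cB^{\rm off}\ge\sum_f\sum_{e\perp f}\Bigl[\tfrac13\theta_f(g_e+g_f)^2+\gamma\Phi_fg_e^2\Bigr]\ge4\sum_f\frac{\gamma\,\theta_fg_f^2}{3\gamma+\theta_f/\Phi_f}.
\]
Since $\theta_f/\Phi_f\le\ell_f+6$ and $\gamma<1$, the theorem follows.
\end{proof}

\section{Examples}\label{sec:ex}

In the two particle systems, $\xi+x$ denotes the configuration $\xi$ with a particle added at $x$, and $|\xi|$ is the number of particles. The admissible functions used for these systems are those of \cite{CDP,FM}.

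\subsection{Zero-range processes}

Consider $N\ge1$ particles on $L\ge2$ sites. In the configuration $\eta$, a particle moves from $x$ to $y$ at rate $c_x(\eta_x)\mu_y$. Here $c_x(0)=0$ and $\mu$ is any positive probability vector; in \cite{FM}, $\mu$ is uniform. We assume that, for some $c>0$ and $\delta\ge0$,
\begin{equation}\label{eq:incr}
c\le c_x(k+1)-c_x(k)\le c+\delta\qquad\text{for all $x$ and all $k\ge0$}.
\end{equation}
Let $\kappa_*(c,\delta)$ be the infimum of $\Ric$ over all one-particle chains $Q(x,y)=\lambda_x\mu_y$ with $\lambda_x\in[c,c+\delta]$. These are the processes above with $N=1$.

\begin{theorem}\label{thm:zrp}
Every zero-range process satisfying \eqref{eq:incr} has $\Ric\ge\kappa_*(c,\delta)$. Moreover:
\begin{enumerate}
\item[(i)] $\kappa_*(c,\delta)=c/2$ for $0\le\delta\le2c$;
\item[(ii)] $\kappa_*(c,\delta)<c/2$ for $\delta\ge6c$, and $\kappa_*(c,\delta)<0$ for $\delta\ge11c$.
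\end{enumerate}
\end{theorem}

\begin{remark}
Part (i) improves \cite[Theorem 4.4]{FM}. It also gives convex entropy decay with constant $c$ for $\delta\le2c$, where \cite{CDP} obtained $c-\delta$. It was shown in \cite{CDP} that some restriction on $\delta/c$ is needed for nonnegative curvature; part (ii) makes this quantitative. All upper bounds on $\kappa_*$ are obtained with uniform $\mu$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:zrp}]
For configurations of any size, let $w(\eta)=\prod_x\prod_{k=1}^{\eta_x}\mu_x/c_x(k)$. Then
\[
w(\xi+x)\,c_x(\xi_x+1)=\mu_xw(\xi),
\]
so we may take $\pi=w$. This gives
\[
\cA=\sum_{|\xi|=N-1}w(\xi)\cdot\frac12\sum_{x,y}\mu_x\mu_y\,\theta_{(\xi+x,\xi+y)}\,g_{(\xi+x,\xi+y)}^2.
\]
Put $\lambda^\xi_x=c_x(\xi_x+1)-c_x(\xi_x)$. In the configuration $\xi+x$, the rate at site $u$ is $c_u(\xi_u)+\mathbf 1_{u=x}\lambda_x^\xi$. Splitting the rate of the second move in $\cB$ accordingly, we get
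\begin{align*}
\cB={}&\sum_{|\zeta|=N-2}w(\zeta)\sum_{x,y,u,v}\mu_x\mu_y\mu_u\mu_v\,b(\zeta+x+u;\,\zeta+y+u,\,\zeta+x+v)\\
&+\sum_{|\xi|=N-1}w(\xi)\sum_{x,y,v}\lambda_x^\xi\mu_x\mu_y\mu_v\,b(\xi+x;\,\xi+y,\,\xi+v).
\end{align*}
Let $R$ be the image of the weights in the first line under the map
\begin{equation}\label{eq:quad}
(\zeta,x,y,u,v)\mapsto(\zeta+x+u,\ \zeta+y+u,\ \zeta+x+v,\ \zeta+y+v).
\end{equation}
The symmetries $x\leftrightarrow y$ and $u\leftrightarrow v$ show that $R$ is admissible, so the first line is nonnegative. For each $\xi$, the inner sum in the second line is the form $\cB$ of a one-particle chain with rates $\lambda^\xi_x\in[c,c+\delta]$. The matching term of $\cA$ is the form $\cA$ of the same chain. Hence $\cB\ge\kappa_*\cA$.

Theorem \ref{thm:one} gives $\kappa_*\ge c/2$ for $\delta\le2c$. It remains to prove the upper bounds. Take a one-particle chain with $\mu$ uniform. At one site $o$ let $\lambda_o=c$ and $\rho(o)=t$, and let $\psi=\mathbf 1_{\{o\}}$. Let $s$ be a positive random variable with finitely many values and mean $1$. At the other sites, let $\rho$ take these values, with frequencies tending to their probabilities as $L\to\infty$, and put $\lambda=c+\delta\mathbf 1_{\{\rho>1\}}$. Then $\bar\rho\to1$, and for $y\ne o$,
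\begin{align*}
\sum_z\mu_z\,b(o;y,z)&=\tfrac12(1-t)\,\theta_2(\rho(y),t)+\theta(\rho(y),t)+o(1),\\
\sum_z\mu_z\,b(y;o,z)&=\tfrac12(1-\rho(y))\,\theta_1(\rho(y),t)+o(1).
\end{align*}
No other pairs contribute to $\cB$. Using Lemma \ref{lem:theta}(i), we obtain
\begin{equation}\label{eq:test}
\kappa_*\le\lim_{L\to\infty}\frac\cB\cA=\frac c2+\frac{c\,\E\,\omega(s,t)-\delta\,\E[(s-1)_+\theta_1(s,t)]}{2\,\E\,\theta(s,t)}.
\end{equation}

For $s\equiv1$, the right-hand side is $\frac c2(1+\theta(1,t)/t)$, which tends to $c/2$ as $t\to\infty$. This proves (i).

For (ii), let $s=3$ with probability $2/7$ and $s=1/5$ with probability $5/7$. The formulas in Lemma \ref{lem:theta}(ii) give
\begin{align*}
t=9:&\qquad\E\,\omega<2.44,&&\E[(s-1)_+\theta_1]>0.42,\\
t=1:&\qquad\E[\omega+\theta]<2.08,&&\E[(s-1)_+\theta_1]>0.20.
\end{align*}
Inserting these two cases in \eqref{eq:test} proves the two assertions.
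\end{proof}

\subsection{Bernoulli--Laplace models}

The states are now the $N$-element subsets $\eta$ of $\{1,\dots,L\}$, where $1\le N\le L-1$. A particle at $x\in\eta$ jumps to each $y\notin\eta$ at rate $\lambda_x/L$.

\begin{theorem}\label{thm:bl}
If $c\le\lambda_x\le c+\delta$ for all $x$, where $c>0$ and $0\le\delta\le2c$, then $\Ric\ge c/2$.
\end{theorem}

\begin{remark}
This improves \cite[Theorem 4.7]{FM}. The case $N=1$ is a one-particle chain with uniform $\mu$, so \eqref{eq:test} shows that no larger constant holds for all $L$ and $N$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:bl}]
Take $\pi=w$, where $w(\eta)=\prod_{x\in\eta}\lambda_x^{-1}$. Writing $e=(\xi+x,\xi+y)$, we have
\[
L\cA=\frac12\sum_{|\xi|=N-1}w(\xi)\sum_{x,y\notin\xi}\theta_eg_e^2.
\]
We split $L^2\cB$ into three parts, according to the pair of moves $x\to y$ and $u\to v$.

If $x\ne u$ and $y\ne v$, write $\eta=\zeta+x+u$. The pair has weight $w(\zeta)$. The image of these weights under \eqref{eq:quad} is admissible, so this part is nonnegative.

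The pairs with $x=u$ contribute
\[
\sum_{|\xi|=N-1}w(\xi)\sum_{x,y,v\notin\xi}\lambda_x\,b(\xi+x;\,\xi+y,\,\xi+v)\ge\frac c2(L-N+1)\,L\cA.
\]
Here we applied Theorem \ref{thm:one} with $\mu$ uniform on the $L-N+1$ sites outside $\xi$.

The pairs with $x\ne u$ and $y=v$ contribute
\[
\sum_{|\xi|=N-1}w(\xi)\sum_{u\in\xi}\lambda_u\sum_{\substack{x,y\notin\xi\\x\ne y}}b(\xi+x;\,\xi+y,\,\xi-u+x+y)\ge\frac c2(N-1)\,L\cA.
\]
Here we symmetrized in $x$ and $y$ and used \eqref{eq:tri}.

Adding the three parts gives $L^2\cB\ge\frac c2L^2\cA$.
\end{proof}

\subsection{The random transposition model}

This is the chain on the symmetric group $\mathcal S_n$ that jumps from $\sigma$ to $\tau\sigma$ at rate $\binom n2^{-1}$ for every transposition $\tau$.

\begin{theorem}\label{thm:rt}
For every $n\ge2$, the curvature of the random transposition model satisfies
\[
\frac2{n(n-1)}\Bigl(2+\frac{(n-2)\log2}{\log n+10}\Bigr)\le\Ric\le\frac2{n(n-1)}\Bigl(4+\frac{2n}{\log n}\Bigr).
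\]
\end{theorem}

\begin{remark}
The lower bound improves that of \cite{EMT} and \cite[Theorem 4.9]{FM} for every $n\ge3$. The upper bound is proved with $\psi=\log\rho$. Consequently the optimal constant for convex entropy decay is also of order $1/(n\log n)$. In particular, that inequality cannot yield the correct order $1/n$ in the MLSI.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:rt}]
We rescale time so that every transposition has rate $1$, and take $\pi\equiv1$. Then
\[
\cA=\sum_e\theta_eg_e^2,\qquad\cB=\sum_\sigma\sum_{\tau,\tau'}b(\sigma;\tau\sigma,\tau'\sigma),
\]
where $e$ runs over the unoriented edges of the Cayley graph. We must show that $\inf\cB/\cA$ lies between the two expressions in parentheses.

\medskip
\emph{Lower bound.} The terms with $\tau=\tau'$ are given by \eqref{eq:diag}. The terms with disjoint $\tau,\tau'$ have a nonnegative sum, because the indicator of the corresponding quadruples $(\sigma,\tau\sigma,\tau'\sigma,\tau\tau'\sigma)$ is admissible.

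In every other term, $\tau$ and $\tau'$ generate the symmetric group $\mathcal S_T$ of a set $T$ of three letters. The coset $\mathcal S_T\sigma$ spans a copy of $K_{3,3}$, and these terms add up to the sum of $\cB^{\rm off}$ over all such cosets. Each edge lies in $n-2$ of them. Theorem \ref{thm:k33} therefore gives
\[
\cB\ge\sum_e\phi(\ell_e)\,\theta_eg_e^2,\qquad\phi(\ell)=1+\frac{\sinh\ell}\ell+\frac{(n-2)\gamma}{\ell+9}.
\]
Let $\ell_0=\log(2n)$. For $\ell\le\ell_0$, we have $\phi(\ell)\ge2+(n-2)\gamma/(\log n+10)$. For $\ell\ge\ell_0$, use $\sinh\ell_0\ge n-\frac18$ and $\ell_0\le\log8+\frac n4-1$ to get
\[
\phi(\ell)\ge2+\frac{\sinh\ell_0-\ell_0}{\ell_0}\ge2+\frac{3(n-2)}{4\ell_0}\ge2+\frac{(n-2)\gamma}{\log n+10}.
\]

\medskip
\emph{Upper bound.} Let $\alpha=e^\ell>1$. Let $\rho$ be the Ewens probability measure, for which $\rho(\sigma)$ is proportional to $\alpha^{\#\{\text{cycles of }\sigma\}}$, and let $\psi=\log\rho$. Expectations below refer to $\rho$.

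Put $M=\binom n2$, and let $S(\sigma)$ be the number of pairs of letters lying in a common cycle of $\sigma$. Exactly $S$ transpositions split a cycle, and the other $M-S$ merge two cycles. Hence
\[
\cL\log\rho=\ell(2S-M),\qquad\frac{\cL\rho}\rho=(\alpha-1)S+(\alpha^{-1}-1)(M-S).
\]
The second expression has mean zero. Thus $\E S=M/(\alpha+1)$ and $\cL\rho/\rho=2\sinh\ell\,(S-\E S)$. By \eqref{eq:log},
\begin{equation}\label{eq:ewens}
\cA=\ell M\,\frac{\alpha-1}{\alpha+1},\qquad\cB=2\sinh\ell\,(\ell+\sinh\ell)\Var S.
\end{equation}

Deleting a letter from its cycle maps the Ewens measure on $\mathcal S_k$ to the one on $\mathcal S_{k-1}$. Indeed, every permutation has $k-1$ preimages with the same number of cycles and one preimage with an extra cycle. Write $i\approx j$ if $i$ and $j$ lie in a common cycle. Computing in $\mathcal S_2$, $\mathcal S_3$ and $\mathcal S_4$, we find that the events $\{1\approx2\}$, $\{1\approx2\approx3\}$ and $\{1\approx2,\ 3\approx4\}$ have probabilities
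\[
\frac1{\alpha+1},\qquad\frac2{(\alpha+1)(\alpha+2)},\qquad\frac{\alpha+6}{(\alpha+1)(\alpha+2)(\alpha+3)}.
\]
Each pair of letters overlaps $2(n-2)$ other pairs and is disjoint from $\binom{n-2}2$ pairs. Summing the covariances gives
\begin{align*}
\Var S&=\frac{M\alpha}{(\alpha+1)^2}\Bigl(1+\frac{2(n-2)}{\alpha+2}+\frac{(n-2)(n-3)}{(\alpha+2)(\alpha+3)}\Bigr)\\
&=\frac{M\alpha}{(\alpha+1)^2}\cdot\frac{(\alpha+n)(\alpha+n+1)}{(\alpha+2)(\alpha+3)}.
\end{align*}
Since $2\sinh\ell=(\alpha^2-1)/\alpha$, it follows from \eqref{eq:ewens} that
\[
\frac\cB\cA=\frac{(\alpha+n)(\alpha+n+1)}{(\alpha+2)(\alpha+3)}\Bigl(1+\frac{\sinh\ell}\ell\Bigr).
\]
For $\alpha=n$, this is at most $4\bigl(1+n/(2\log n)\bigr)$.
\end{proof}

\appendix
\section{Properties of the logarithmic mean}

\begin{lemma}\label{lem:theta}
Let $s,t>0$ and $\ell=|\log(t/s)|$. Evaluate functions at $(s,t)$ unless otherwise indicated.
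\begin{enumerate}
\item[(i)] $s\theta_1+t\theta_2=\theta$, and $u\theta_1+v\theta_2\ge\theta(u,v)$ for all $u,v>0$.
\item[(ii)] $(t-s)\theta_1=\theta^2/s-\theta$, and $\omega=\theta^2/(st)=2(\cosh\ell-1)/\ell^2$.
\item[(iii)] $\theta_1(1,t)/\theta(1,t)$ is decreasing in $t$.
\item[(iv)] $\Phi(s,t):=\int_0^1p(1-p)s^{1-p}t^p\dd p$ satisfies $\theta\le(\ell+6)\Phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i), which is in \cite{EM}, follows from homogeneity and concavity. Part (ii) follows by differentiating $\theta=(t-s)/\log(t/s)$. The ratio in (iii) is the mean of $1-p$ under the density proportional to $t^p$ on $[0,1]$, and its derivative in $\log t$ is minus the variance of $p$.

For (iv), we may take $(s,t)=(1,e^\ell)$. Then $\ell^3\Phi=(\ell-2)e^\ell+\ell+2$, and
\[
\ell^3\bigl((\ell+6)\Phi-\theta\bigr)=(4\ell-12)e^\ell+2\ell^2+8\ell+12=\sum_{k\ge4}\frac{4k-12}{k!}\,\ell^k\ge0.\qedhere
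\]
\end{proof}

The next estimate was used in Theorem \ref{thm:one}.

\begin{lemma}\label{lem:scalar}
For all $m,\ell>0$,
\[
m\bigl(\theta(1,e^{\ell-m})-\theta(1,e^{-m})\bigr)\le\frac{\cosh\ell-1}\ell.
\]
\end{lemma}

\begin{proof}
Put $u_k=\ell^k/k!$ and $\beta_k=\int_0^1mp^ke^{-mp}\dd p$. The claim reads
\[
\sum_{k\ge1}\beta_ku_k\le\sum_{j\text{ odd}}\frac{u_j}{j+1}.
\]
Since $mpe^{-mp}\le1/e<3/8$, we have $\beta_k\le3/(8k)$.

We need a better bound for $\beta_1=(1-(1+m)e^{-m})/m$, which tends to $0$ as $m\to0$ and as $m\to\infty$. At its maximum, $e^m=1+m+m^2$ and $\beta_1=1/(m+1+1/m)$. The function $(e^m-1-m)/m^2$ is increasing and is less than $1$ at $m=8/5$. So the maximum occurs at some $m>8/5$, and $\beta_1\le5/16$.

From $u_k^2=\frac{k+1}ku_{k-1}u_{k+1}$ and the arithmetic--geometric mean inequality,
\[
u_2\le u_1+\tfrac38u_3,\qquad u_k\le\tfrac12u_{k-1}+\tfrac{k+1}{2k}u_{k+1}\quad(k\ge4).
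\]
Use these bounds to eliminate the even terms. The resulting coefficient of $u_1$ is at most $\frac5{16}+\frac3{16}=\frac12$. The coefficient of $u_3$ is at most $\frac18+\frac9{128}+\frac3{64}<\frac14$. For odd $j\ge5$, the coefficient of $u_j$, multiplied by $j+1$, is at most
\[
\frac38\Bigl(\frac{j+1}j+\frac12+\frac{j(j+1)}{2(j-1)^2}\Bigr).
\]
This expression decreases in $j$ and equals $633/640$ at $j=5$.
\end{proof}

The last estimate was used in Theorem \ref{thm:k33}.

\begin{lemma}\label{lem:four}
Let $s\ge s'>0$ and $t\ge t'>0$, and put $\Psi=\theta+\gamma\Phi$. Then
\[
2\theta(s+s',t+t')+\tfrac{32}{15}\,\theta(s',t')\ge\Psi(s,t)+\Psi(s,t')+\Psi(s',t)+\Psi(s',t').
\]
\end{lemma}

\begin{proof}
Fix $p\in(0,1)$ and let $q=1-p$. By the integral formulas for $\theta$ and $\Phi$, it suffices to show that
\[
2(s+s')^q(t+t')^p+\tfrac{32}{15}(s')^q(t')^p\ge(1+\gamma pq)\bigl(s^q+(s')^q\bigr)\bigl(t^p+(t')^p\bigr).
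\]
Put $\xi=(s')^q/(s^q+(s')^q)$ and $\zeta=(t')^p/(t^p+(t')^p)$. Monotonicity and concavity of $r\mapsto r^q$ give
\[
\frac{(s+s')^q}{s^q+(s')^q}\ge\max(1-\xi,2^{-p}),
\]
and the analogous bound holds for $t,t'$. It is therefore enough to prove that
\[
G(\xi,\zeta):=2\max(1-\xi,2^{-p})\max(1-\zeta,2^{-q})+\tfrac{32}{15}\,\xi\zeta\ge1+\gamma pq.
\]

Let $\xi_0=1-2^{-p}$ and $\zeta_0=1-2^{-q}$. The function $G$ is nondecreasing in $\xi$ for $\xi\ge\xi_0$, and in $\zeta$ for $\zeta\ge\zeta_0$. On $[0,\xi_0]\times[0,\zeta_0]$ it is affine in each variable. Its minimum is thus attained at a corner of this rectangle, where the values are
\[
2,\qquad2^q,\qquad2^p,\qquad1+\tfrac{32}{15}\,\xi_0\zeta_0.
\]
The first three are at least $1+\gamma pq$, because $2^r\ge1+\gamma r$. For the fourth, the logarithmic mean dominates the geometric mean, so $\xi_0\ge\gamma p\,2^{-p/2}$ and $\zeta_0\ge\gamma q\,2^{-q/2}$. Hence $\xi_0\zeta_0\ge\gamma^2pq/\sqrt2$, and we conclude from $32\gamma>15\sqrt2$.
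\end{proof}

\begin{thebibliography}{99}

\bibitem{BT} S.~G. Bobkov and P. Tetali (2006). Modified logarithmic Sobolev inequalities in discrete settings. \emph{J. Theoret. Probab.} \textbf{19}, 289--336.

\bibitem{CDP} P. Caputo, P. Dai Pra and G. Posta (2009). Convex entropy decay via the Bochner--Bakry--Emery approach. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{45}, 734--753.

\bibitem{CMS} P. Caputo, F. M\"unch and J. Salez (2024). Entropy and curvature: beyond the Peres--Tetali conjecture. arXiv:2401.17148.

\bibitem{Co} G. Conforti (2020). A probabilistic approach to convex $(\phi)$-entropy decay for Markov chains. arXiv:2004.10850.

\bibitem{EHMT} M. Erbar, C. Henderson, G. Menz and P. Tetali (2017). Ricci curvature bounds for weakly interacting Markov chains. \emph{Electron. J. Probab.} \textbf{22}, no. 40.

\bibitem{EM} M. Erbar and J. Maas (2012). Ricci curvature of finite Markov chains via convexity of the entropy. \emph{Arch. Ration. Mech. Anal.} \textbf{206}, 997--1038.

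\bibitem{EMT} M. Erbar, J. Maas and P. Tetali (2015). Discrete Ricci curvature bounds for Bernoulli--Laplace and random transposition models. \emph{Ann. Fac. Sci. Toulouse Math. (6)} \textbf{24}, 781--800.

\bibitem{FM} M. Fathi and J. Maas (2016). Entropic Ricci curvature bounds for discrete interacting systems. \emph{Ann. Appl. Probab.} \textbf{26}, 1774--1806.

\bibitem{GQ} F. Gao and J. Quastel (2003). Exponential decay of entropy in the random transposition and Bernoulli--Laplace models. \emph{Ann. Appl. Probab.} \textbf{13}, 1591--1600.

\bibitem{Go} S. Goel (2004). Modified logarithmic Sobolev inequalities for some models of random walk. \emph{Stochastic Process. Appl.} \textbf{114}, 51--79.

\bibitem{KLMP} S. Kamtue, S. Liu, F. M\"unch and N. Peyerimhoff (2024). Entropic curvature not comparable to other curvatures -- or is it? arXiv:2404.04581.

\bibitem{LV} J. Lott and C. Villani (2009). Ricci curvature for metric-measure spaces via optimal transport. \emph{Ann. of Math. (2)} \textbf{169}, 903--991.

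\bibitem{Ma} J. Maas (2011). Gradient flows of the entropy for finite Markov chains. \emph{J. Funct. Anal.} \textbf{261}, 2250--2292.

\bibitem{Mi} A. Mielke (2013). Geodesic convexity of the relative entropy in reversible Markov chains. \emph{Calc. Var. Partial Differential Equations} \textbf{48}, 1--31.

\bibitem{Pe} F. Pedrotti (2023). Contractive coupling rates and curvature lower bounds for Markov chains. arXiv:2308.00516.

\bibitem{St} K.-T. Sturm (2006). On the geometry of metric measure spaces. I. \emph{Acta Math.} \textbf{196}, 65--131.

\end{thebibliography}
\end{document}
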